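\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{Quasiperiodic graphs: rigidity, monotonicity and extrema of the entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Horizontal Visibility graphs of the circle map at the metallic winding numbers are both Renormalization Group (RG) fixed points and maxima of a constrained graph entropy. We determine how far this correspondence extends. We prove that the maximum-entropy principle holds precisely for the winding numbers $[a,b,b,\dots]$ and for one sporadic family, $[a,4,2,2,\dots]$, so it fails for all other quadratic irrationals. We then show that the entropy decreases strictly with every partial quotient that is at least $3$, and that this threshold is sharp. This gives a second variational principle, which recovers the metallic graphs and uncountably many others from lower bounds on the gaps between degrees. Finally, we prove that the local maxima of the entropy are exactly the noble numbers, and its local minima exactly the rationals.
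\end{abstract}

\maketitle

The Horizontal Visibility (HV) algorithm \cite{HV} turns the routes to chaos into families of graphs. Along period doubling \cite{Feig}, intermittency \cite{Int} and quasiperiodicity \cite{QG}, the fixed points of a graph Renormalization Group (RG) have been found to be extrema of the entropy of the degree distribution. Here we ask whether this link has a converse, and whether entropy can select graphs that are not fixed points. The quasiperiodic route is a natural place to ask, because its RG also has cycles of every length and aperiodic orbits \cite{RG}.

Luque, Ballesteros, N\'u\~nez and Robledo \cite{QG} obtained the degree distributions at the metallic winding numbers $\phi_b^{-1}=[\bar b]$. They recovered them by maximizing the entropy with $P(2)$, $P(3)$, the mean degree and the set of allowed degrees prescribed. The graphs were later studied for all winding numbers under the name of Haros graphs \cite{Haros}, and their degree distribution was found by Calero-Sanz \cite{Deg}. In \cite{Haros}, constrained optimization and numerical evaluation were used to place the global maximum of the entropy at the Golden ratio, and to associate families of local maxima with noble numbers and local minima with rationals. An extension to all quadratic irrationals was suggested in \cite{RG}. In this Letter we prove four statements that, to our knowledge, have not been established. Statement (A) lists all the graphs that obey the principle of \cite{QG}. Statement (B) is a monotonicity law for the entropy. It yields a variational principle (C) that prescribes no probabilities, and the complete list (D) of local extrema.

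We consider the circle map
\begin{equation}
\theta_{t+1}=\theta_t+\Omega-\frac{K}{2\pi}\sin(2\pi\theta_t)\ \bmod 1,
\end{equation}
with $0\le K\le1$. Two times are linked in the HV graph when all intermediate values of the series are lower than both. The graph depends only on the dressed winding number $\omega$, and $\omega\to1-\omega$ gives its mirror image \cite{QG}. We therefore take $\omega\le1/2$ and write $\omega=[a_1,a_2,\dots]$, with $a_1\ge2$. We use the tails $x_j=[a_{j+1},a_{j+2},\dots]$, the products $\beta_j=x_0x_1\cdots x_j$ with $\beta_{-1}=1$, and the sums $\sigma_j=a_1+\dots+a_j$. Then $\beta_{j-1}=a_{j+1}\beta_j+\beta_{j+1}$.

The \emph{cylinder} of a word of $n$ partial quotients is the interval obtained by letting the tail $x=x_n$ run over $[0,1]$. If $q_j$ are the denominators of the convergents, with $q_{-1}=0$ and $q_0=1$, its length is at most $q_n^{-2}$. On it the $\beta_j$ with $j\le n$ are affine functions of the point, and $\beta_{n-1}=1/(q_n+q_{n-1}x)$ \cite{RS}. All logarithms are natural.

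For irrational $\omega$ the degree distribution is
\begin{equation}
P(k)=\begin{cases}
\omega & k=2\\
1-2\omega & k=3\\
w_j\equiv\beta_{j-1}-\beta_j & k=3+\sigma_j,\ j\ge1\\
0 & \text{otherwise.}
\end{cases}
\label{P}
\end{equation}
For rational $\omega$ the same weights occur, with the highest degree lowered by one \cite{Deg}. As that reference works with rationals, we include a short derivation of (\ref{P}) by the standard induction on rotations.

Take the rigid rotation and label each node by its depth $d=1-\theta$. Every link joins a node to the nearest higher node on one side, so each node has two upward links. Suppose that only the nodes with $d<M+m$ remain, and that they form an orbit of the rotation by $\pm m$ on a circle of length $M+m$, with $m<M$. Initially $(M,m)=(1-\omega,\omega)$. The nodes with $d\ge M$ are local minima, and their upward links give one link to each node in $[0,m)$ and one to each node in $[M-m,M)$. Deleting them leaves the rotation by $\pm m$ on a circle of length $M$.

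This is Euclid's algorithm. It visits the pairs $(\beta_{j-1}-i\beta_j,\beta_j)$ with $0\le i<a_{j+1}$, except $(1,\omega)$. For fixed $j$ the intervals $[M-m,M)$ tile $[\beta_{j+1},\beta_{j-1})$, or $[\beta_1,1-\omega)$ if $j=0$. A node with $\beta_j\le d<\beta_{j-1}$, $j\ge1$, thus receives $\sigma_j-1$ links of the first kind and two of the second. A node with $\omega\le d<1-\omega$ receives one link, and a deeper node none. Equidistribution gives (\ref{P}). The mean degree is $3-\omega+\sum_{j\ge1}a_j\beta_{j-1}=4$.

The first deletion above is the RG operation of \cite{QG}. It lowers $a_1$ by one, and $[1,a_2,\dots]$ is the mirror image of $[a_2+1,\dots]$, so the flow erases the partial quotients in turn. The metallic graphs are fixed, up to reflection, by $b$ steps. The flow reaches one of them precisely when the $a_j$ are eventually constant, while the other quadratic irrationals fall on other cycles \cite{RG}.

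We now pose the optimization of \cite{QG} for an arbitrary irrational $\omega$. Given $n\ge0$, let $\Pi_n$ be the problem of maximizing $H=-\sum_kQ(k)\log Q(k)$ over the distributions $Q$ that have mean $4$, vanish where $P$ vanishes, and agree with $P$ on its $n+2$ lowest degrees. The problem solved in \cite{QG} is $\Pi_0$ at the metallic numbers. Our first result is:

\smallskip
\noindent\textbf{(A)} \emph{The distribution $P$ solves $\Pi_n$ if and only if $[a_{n+2},a_{n+3},\dots]$ equals $[\bar b]$ for some $b\ge1$, or equals $[4,\bar2]$.}
\smallskip

In particular the original principle holds exactly for $\omega=[a,\bar b]$ and $\omega=[a,4,\bar2]$. A graph solves some $\Pi_n$ if and only if its RG flow reaches a metallic fixed point.

To prove (A), note that on an infinite set of degrees the mean of the law proportional to $r^k$ grows continuously from the smallest degree to infinity as $r$ runs over $(0,1)$. Exactly one such law, suitably normalized, has the mass and the mean left free by the constraints. By Gibbs' inequality it is the unique maximizer. Since $w_m=\beta_{m-1}(1-x_m)$ and $w_{m-1}=\beta_{m-1}(a_m-1+x_m)$, the distribution $P$ solves $\Pi_n$ if and only if, for some $r\in(0,1)$,
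\begin{equation}
\frac{w_m}{w_{m-1}}=\frac{1-x_m}{a_m-1+x_m}=r^{a_m}\qquad(m\ge n+2).
\label{gibbs}
\end{equation}
The tails listed in (A) satisfy this with $r^b=\phi_b^{-1}$ and $r^2=\sqrt2-1$, respectively.

Conversely, assume (\ref{gibbs}) and rewrite it as
\begin{equation}
x_m=f(a_m),\qquad f(a)=1-\frac{ar^a}{1+r^a}.
\label{f}
\end{equation}
As $f(a)\to1$ for $a\to\infty$, every sufficiently large partial quotient is followed by a $1$. Some value of $a_m$ therefore recurs, and by (\ref{f}) so does the tail. Thus the continued fraction is eventually periodic, and all the $x_m$ and $r^{a_m}$ lie in one real quadratic field. We denote its conjugation by a prime.

Let $g$ be the greatest common divisor of the $a_m$ with $m\ge n+2$. Then $r^g$ lies in the field, and we define $R>0$ by $R^g=|(r^g)'|$. In the periodic part, the product of (\ref{gibbs}) over one period is the product of the tails over one period. This is an eigenvalue of an integer matrix of determinant $\pm1$, and hence a unit. It follows that $rR=1$, that is,
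\begin{equation}
|(r^{a_m})'|=r^{-a_m}\qquad(m\ge n+2).
\label{norm}
\end{equation}

By Galois' theorem on purely periodic continued fractions \cite{RS}, in the periodic part we have $x_m'=-(a_m+y_{m-1})$. Here $y_{m-1}=[a_{m-1},a_{m-2},\dots]$, with the period continued backwards. Conjugating (\ref{gibbs}) and using (\ref{norm}) gives $1+a_m/(1+y_{m-1})=r^{-a_m}$, or
\begin{equation}
y_{m-1}=\frac{a_m}{r^{-a_m}-1}-1.
\end{equation}
The right-hand side decreases with $a_m$, so $a_{m-1}=\lfloor1/y_{m-1}\rfloor$ is a nondecreasing function of $a_m$. An orbit of a nondecreasing map is monotone, and a monotone periodic sequence is constant. The period is therefore a single number $b$. With $t=\phi_b^{-1}$, Eq.~(\ref{gibbs}) then gives $r^b=t$.

It remains to examine the transient. Suppose that $m\ge n+2$ is the last index with $a_m=c\ne b$. Then
\begin{equation}
\frac{1-t}{c-1+t}=t^{c/b}.
\label{trans}
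\end{equation}
By (\ref{norm}) this number has norm $\pm1$. Since $t+t'=-b$ and $tt'=-1$, we obtain
\begin{equation}
|(c-1)^2-b(c-1)-1|=b,
\end{equation}
whose positive roots other than $b$ can only be $c=2$ and $c=b+2$. In both cases (\ref{trans}) reduces to
\begin{equation}
\frac{1-t}{1+t}=t^{2/b}.
\end{equation}
The right-hand side is an algebraic integer and the left-hand side has trace $-4/b$, so $b\in\{1,2,4\}$. With $\phi=\phi_1$, the two sides are $\phi^{-3}$ and $\phi^{-2}$ for $b=1$, and $\phi^{-1}$ and $\phi^{-3/2}$ for $b=4$. Only $b=2$ survives, and then $c=4$.

Finally, if $m>n+2$, Eq.~(\ref{f}) would require $f(a_{m-1})=[4,\bar2]<1/4$. But for $r^2=\sqrt2-1$ we have $1-f(a)<0.64$ when $a\le3$, and $1-f(a)<4r^4<0.69$ when $a\ge4$. Hence $m=n+2$, which proves (A). An example from the sporadic family is $\omega=[2,4,\bar2]=(17+\sqrt2)/41$. Its degrees above $3$ are $5,9,11,13,\dots$, and their probabilities are proportional to $(\sqrt2-1)^{k/2}$ despite the hole at $k=7$.

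The problems $\Pi_n$ fix $P(2)=\omega$ in advance, and compare $P$ with distributions that belong to no graph of the family. We now compare the graphs with one another, through the entropy $H(\omega)$ of (\ref{P}). Put $\eta(p)=-p\log p$ and $h(x)=\eta(x)+\eta(1-x)$. For any $z\in[0,1]$, with its own tails $x_j$ and products $\beta_j$, define
\begin{equation}
T(z)=\sum_{j\ge0}\eta(\beta_{j-1}-\beta_j)=\sum_{j\ge0}\beta_{j-1}h(x_j).
\label{T}
\end{equation}
The two sums agree because their terms differ by $\eta(\beta_j)-\eta(\beta_{j-1})$. Terms beyond the end of a finite expansion are zero. The number $1-\omega=[1,a_1-1,a_2,\dots]$ has exactly the weights (\ref{P}), so
\begin{equation}
H(\omega)=T(1-\omega),\quad T(z)=h(z)+zT(\{1/z\}),
\label{HT}
\end{equation}
where braces denote the fractional part. In particular $T(\phi^{-1})=1.7410\dots$ and $T(\phi_2^{-1})=1.1580\dots$.

The $j$-th term of the second sum in (\ref{T}) is continuous on each cylinder of order $j$, vanishes at its ends, and is at most $(\log2)/q_j$. It is therefore continuous on $[0,1]$, and the series converges uniformly. Thus $T$ is continuous, positive in $(0,1)$, and zero at $0$ and $1$. A self-similar description of the entropy was given in \cite{Haros}. Equation (\ref{HT}) places it among the Brjuno-type functions of Marmi, Moussa and Yoccoz \cite{MMY}. For the Brjuno function itself, where $-\log z$ replaces $h(z)$, the global minimum is at the Golden ratio \cite{BM}. Minima of some of its variants, located at metallic numbers, are studied in \cite{BCM}.

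Call a partial quotient \emph{tame} if it is at least $3$, or is followed only by $1$'s, or is a $2$ followed only by $2$'s. Our second result is:

\smallskip
\noindent\textbf{(B)} \emph{Raising a tame partial quotient of an irrational $\omega<1/2$ by one, with all the others fixed, strictly lowers $H(\omega)$.}
\smallskip

The threshold $3$ cannot be reduced. The graphs of $2/7=[3,2]$ and $3/10=[3,3]$ have weights $(2,3,1,1)/7$ and $(3,4,2,1)/10$, and entropies $1.2770\dots<1.2798\dots$. Similarly $H([2,1])=\log3<H([2,2])=1.33\dots$. By continuity, these inequalities persist when a large partial quotient and any tail are appended.

The difficulty in proving (B) is that a change in one partial quotient alters all the earlier terms of (\ref{T}). We need to control their sum uniformly in the preceding word. On the cylinder of a word $(c_1,\dots,c_n)$, with tail $x$ and $y=q_{n-1}/q_n$, we write
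\begin{equation}
T(z)=C(x)+\frac{T(x)}{q_n(1+xy)},
\label{split}
\end{equation}
where $C$ is the sum of the first $n$ terms $\beta_{j-1}h(x_j)$. We define its reduced slope $\alpha$ by
\begin{equation}
\frac{dC}{dx}=\frac{\alpha(x)}{q_n(1+xy)^2}.
\label{alpha}
\end{equation}
Appending a partial quotient $a$ gives a new tail $u$, with $x=1/s$ and $s=a+u$. It replaces $q_n$ by $q_n(a+y)$ and $y$ by $\tilde y=1/(a+y)$, and it adds $h(x)/[q_n(1+xy)]$ to $C$. Differentiating, we find that the new slope $\tilde\alpha$ obeys
\begin{align}
(a+y)\,\tilde\alpha(u)={}&-\alpha(1/s)+y\log s\nonumber\\
&-(1+y)\log(s-1).
\label{rec}
\end{align}

Set $\kappa=0.87$. If $n=0$ or $c_n\ge2$, so that $y\le1/2$, we claim that
\begin{equation}
|\alpha(x)|\le\kappa,\qquad \alpha(x)\ge-0.7\ \text{ for }x\le\tfrac13.
\label{b0}
\end{equation}
If $c_n=1$, so that $1/2\le y\le1$, we claim that
\begin{equation}
-\kappa\le\alpha(x)+\log x\le\kappa y+(1-y)\log(1+x).
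\label{b1}
\end{equation}
Both claims imply $\alpha\ge-\kappa$. We prove them together by induction, starting from $\alpha=0$ for $n=0$.

Suppose first that $a=1$. Then (\ref{rec}) reads
\begin{equation}
(1+y)[\tilde\alpha(u)+\log u]=-\alpha(1/s)+y\log(1+u).
\end{equation}
The right-hand side is at most $\kappa+y\log(1+u)$, which gives the upper bound in (\ref{b1}) for the new word. Under (\ref{b0}) it is at least $-\kappa$. Under (\ref{b1}) it is at least $-\kappa y-(1-y)\log(2+u)$. In both cases it is at least $-\kappa(1+y)$, which gives the lower bound.

Suppose next that $a\ge2$. The right-hand side of (\ref{rec}) is at most $\kappa+y\log2$, so $\tilde\alpha\le\kappa$. Its negative is at most $\kappa+\log(s-1)$ under (\ref{b0}), and at most
\begin{equation}
\kappa y+(1-y)\log(s+1)+(1+y)\log(s-1)
\end{equation}
under (\ref{b1}). The last expression divided by $a+y$ is monotone in $y$, so it is largest at $y=1/2$ or $y=1$. Hence $-\tilde\alpha(u)$ is at most the largest of
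\begin{gather}
\frac{\kappa+\log(s-1)}{a},\qquad\frac{\kappa+2\log(s-1)}{a+1},\nonumber\\
\frac{\kappa+\log(s+1)+3\log(s-1)}{2a+1}.
\end{gather}
All three increase with $u$. Their maximum, rounded upwards, is
\begin{equation}
\begin{array}{c|ccc}
 & a=2 & a=3 & a=4\\ \hline
u=1 & 0.868 & 0.826 & 0.758\\
u=1/3 & 0.588 & 0.697 & 0.685
\end{array}
\end{equation}
For $a\ge4$ each numerator grows with $a$ at most $2/3$ times as fast as its denominator. The bounds $0.87$ and $0.7$ therefore persist for all larger $a$. This proves (\ref{b0}) for the new word and completes the induction.

Now let $z_a=[c_1,\dots,c_n,a,\dots]$ have a fixed tail $t$ after $a$. Put $s=a+t$ and
\begin{equation}
N(s)=s\,h(1/s)=s\log s-(s-1)\log(s-1).
\end{equation}
By (\ref{HT}) and (\ref{split}),
\begin{equation}
T(z_a)=C(1/s)+\frac{N(s)+T(t)}{q_n(s+y)}.
\end{equation}
Subtracting the same expression at $s+1$ and integrating (\ref{alpha}), we obtain the exact relation
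\begin{equation}
T(z_a)-T(z_{a+1})=\frac{\Delta}{q_n(s+y)(s+1+y)},
\label{diff}
\end{equation}
with
\begin{equation}
\Delta=T(t)+\bar\alpha+N(s)-(s+y)[N(s+1)-N(s)].
\end{equation}
Here $\bar\alpha$ is the mean of $\alpha$ over $[1/(s+1),1/s]$ with weight $(1+xy)^{-2}$.

The function $N$ is increasing and concave, with derivative $\log[s/(s-1)]$. By concavity,
\begin{equation}
L(s)=N(s)-(s+\tfrac12)[N(s+1)-N(s)]
\end{equation}
is increasing. Its values at $s=\phi,2,3$ exceed $-0.333$, $0.078$ and $0.720$, respectively. Under (\ref{b0}) we have $\Delta\ge T(t)+L(s)+\bar\alpha$. Under (\ref{b1}) we have $\bar\alpha\ge\log s-\kappa$ and $y\le1$, so that
\begin{equation}
\Delta\ge T(t)+L(s)-\kappa+\tfrac12\log[s(s-1)].
\end{equation}
The last term is nonnegative for $s\ge\phi$ and exceeds $\kappa$ for $s\ge3$. For every word, therefore, $\Delta\ge T(t)+L(s)-0.87$ when $s\ge\phi$, and $\Delta\ge T(t)+L(s)-0.7$ when $s\ge3$. This gives
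\begin{equation}
\Delta>\begin{cases}
0.02 & a\ge3,\ \text{any }t\\
0.36 & a\ge2,\ t=\phi_2^{-1}\\
0.53 & a\ge1,\ t=\phi^{-1}.
\end{cases}
\label{gap}
\end{equation}
Applied to $z=1-\omega$, it proves (B) for every $a_j$ with $j\ge2$.

For $a_1$ we put $t=x_1$ and use $H=2\eta(\omega)+\eta(1-2\omega)+\omega T(t)$, which follows from (\ref{P}). At fixed $T(t)$ the derivative of this expression with respect to $\omega$ is $2\log(1/\omega-2)+T(t)$. It is positive for $1/\omega\ge3$, and also for $1/\omega\ge2+t$ when $t=\phi^{-1}$. The one remaining case is $H([\bar2])=1.512\dots>H([3,\bar2])=1.423\dots$. This completes the proof of (B).

Monotonicity leads at once to a variational principle:

\smallskip
\noindent\textbf{(C)} \emph{Let $\omega^*=[b_1,b_2,\dots]<1/2$ and $n\ge0$, and suppose that every $b_j$ with $j>n$ is tame. Among the irrationals with $a_j=b_j$ for $j\le n$ and $a_j\ge b_j$ for $j>n$, the entropy is maximal at $\omega^*$ and only there.}
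\smallskip

Indeed, let $\omega_m=[a_1,\dots,a_m,b_{m+1},b_{m+2},\dots]$. Then $\omega_n=\omega^*$, and $\omega_m$ arises from $\omega_{m-1}$ by raising a tame partial quotient $a_m-b_m$ times. By (B) the sequence $H(\omega_m)$ never increases, and it drops whenever $a_m>b_m$. Its limit is $H(\omega)$ by continuity.

By (\ref{P}), the partial quotients are the gaps between consecutive degrees $k\ge3$. So (C) recovers a graph from lower bounds on these gaps alone. For example, the metallic graph of index $b$ has the largest entropy of all the quasiperiodic graphs whose degrees $k\ge3$ are at least $b$ apart. Neither $P(2)$, $P(3)$ nor the set of allowed degrees has to be supplied. Moreover, (C) with $n=0$ applies to every irrational whose partial quotients are at least $3$. These include RG cycles of arbitrarily long period and uncountably many aperiodic orbits, none of which can be obtained from any $\Pi_n$ unless its tail is constant.

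The case of a tail of $1$'s, which defines the noble numbers, determines all the peaks of the entropy:

\smallskip
\noindent\textbf{(D)} \emph{The local maxima of $H$ are exactly the noble numbers, and its local minima are exactly the rationals. All of them are strict. If $\omega^*=[b_1,\dots,b_n,\bar1]$ with $n\ge1$ and $b_1\ge2$, then on the whole cylinder of $(b_1,\dots,b_n)$}
\begin{equation}
H(\omega)\le H(\omega^*)-\tfrac1{20}\,|\omega-\omega^*|^{1/2}.
\label{cusp}
\end{equation}

To prove (\ref{cusp}), take an irrational $\omega\ne\omega^*$ in the cylinder and let $m>n$ be the first index with $a_m\ge2$. By (C), $H(\omega)\le H([a_1,\dots,a_{m-1},2,\bar1])$. By (\ref{diff}) and (\ref{gap}) with $s=\phi$, the latter lies below $H(\omega^*)$ by at least
\begin{equation}
\frac{0.53}{(\phi+1)(\phi+2)\,q_{m-1}}>\frac1{20\,q_{m-1}}.
\end{equation}
Here $q_{m-1}$ is a denominator of $\omega$, which equals the $m$-th denominator of $1-\omega$. Since $|\omega-\omega^*|\le q_{m-1}^{-2}$, Eq.~(\ref{cusp}) follows, and it extends to rationals by continuity. Every noble number is thus a strict local maximum. Conversely, an irrational local maximum maximizes $H$ on some cylinder, so it is the point $\omega^*$ of that cylinder.

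For the minima we return to (\ref{split}). Each term $\beta_{j-1}h(\beta_j/\beta_{j-1})$ of $C$ is jointly concave in $(\beta_{j-1},\beta_j)$, so $C$ is concave as a function of $z$ on the cylinder. The remainder $T-C$ vanishes at both ends and is positive inside. Hence $T$ at an interior point exceeds its value at one of the ends. An irrational is interior to arbitrarily short cylinders, so it is not a local minimum.

A rational, on the other hand, is the end $x=0$ of a cylinder on either side of it. At distance $\delta$ from that end, $T-C\ge\beta_{n-1}h(x)$ is at least a positive multiple of $\delta\log(1/\delta)$. The concave function $C$ lies above its chord, so it can decrease by at most $O(\delta)$. Every rational is therefore a strict local minimum, and not a maximum. This proves (D).

We have determined the exact range of the correspondence between RG fixed points and entropy maxima along the quasiperiodic route. When the entropy is optimized over distributions with a given support, it selects only graphs that flow to a metallic fixed point, and the admissible transients are completely listed. When it is optimized over the graphs themselves, it is monotone in the gaps between degrees, apart from the two smallest gap sizes, and it selects uncountably many graphs. Its peaks are the noble numbers, each with a cusp at least as sharp as a square root.

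Two questions remain. Monotonicity can fail at a partial quotient $1$ or $2$ followed by a large one, and we have not found the exact set of winding numbers for which the conclusion of (C) holds. Equation (\ref{diff}) gives an exact test for each single step. It would also be of interest to know whether a converse like (A) holds for period doubling and intermittency.

\end{document}
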